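\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zs}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\rf}{\mathbf{f}}
\newcommand{\wpop}{\omega^{\mathrm{pop}}}
\newcommand{\wfix}{\omega^{\mathrm{fix}}}
\newcommand{\wb}{\bar\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\Large Off-policy inference from adaptive data without overlap:\\
Instance optimality via a martingale modulus of continuity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study confidence intervals for a linear functional of a regression function when the data are logged by an unknown adaptive policy and no overlap is assumed. For fixed designs, Donoho's modulus of continuity gives the optimal length over any convex class. We prove a counterpart for adaptive data, in terms of a \emph{martingale modulus of continuity}. It holds for every bounded, convex and symmetric class, Donsker or not. A linear estimator with predictable weights yields an interval that is valid under all policies, and its length is at most a multiple of this modulus whenever the policy respects a given exploration floor. Conversely, no interval that is valid under all policies is shorter, even when the data happen to be i.i.d., up to a polylogarithmic factor in length and a factor $n^\varepsilon$ in sample size. As consequences, adaptivity costs only constants for bounded kernels and for classes with a finite uniform entropy integral. For general classes it can square the required sample size, and it never costs more.
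\end{abstract}

\section{Introduction}

Bandit algorithms, adaptive trials and controlled Markov chains all produce data in which the choice of each measurement depends on earlier outcomes. The analyst often does not know the rule behind these choices. In addition, the rule may almost never visit the states and actions of interest, so that overlap fails.

To be concrete, suppose that for $t=1,\dots,n$:
\begin{itemize}
\item a state-action pair $Z_t$ is drawn from a distribution $P_t$, which is an unknown function of the past;
\item an outcome $Y_t$ with conditional mean $\mu^*(Z_t)$ is observed, where $\mu^*$ belongs to a known convex class $\F$.
\end{itemize}
The goal is a confidence interval for a linear functional $L\mu^*$, such as a treatment effect or the value of a target policy.

Without feedback this problem has a general theory. For fixed designs, Donoho~\cite{Don} showed that a modulus of continuity determines the optimal accuracy for every convex class, and that linear estimators attain it. For i.i.d.\ designs without overlap, Mou, Ding, Wainwright and Bartlett~\cite{MDWB} proved that a population modulus is a local minimax lower bound, and attained it for kernel classes. They asked what replaces it for non-Donsker classes, and whether such a theory extends to adaptive or Markovian data. For adaptive data, the known results mostly concern linear models, known propensities or stable designs. To our knowledge, there has been no description of the optimal accuracy for a general class, and it has not been known whether linear estimators suffice.

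This paper gives such a description, and shows that they do.

\subsection{An illustrative example}\label{sec:ill}

Let $Z=(X,A)$ consist of a stratum $X\in[d]$ and a treatment $A\in\{\pm1\}$. We wish to estimate a constant treatment effect, so that
\begin{equation}\label{eq:strata}
\F=\big\{(x,a)\mapsto b(x)+\tau a \;:\; \|b\|_\infty\le \tfrac12,\ |\tau|\le\tfrac12\big\},\qquad Lf=\tau .
\end{equation}
Suppose that the design is in fact i.i.d.\ and uniform, with $d\approx n^{1.1}$. An analyst who knows the design can attain accuracy $n^{-1/2}$. An analyst who knows only that the design is non-adaptive can compare treated and control units within strata, and attains $\sqrt d/n\approx n^{-0.45}$ (cf.~\cite{ZBHK}).

Within-stratum comparisons are unsafe under adaptivity, because a policy may admit a second unit from a stratum only after seeing the first outcome. Our lower bound shows that this cannot be repaired. Every interval that is valid under all adaptive policies has length at least $1/\mathrm{polylog}(n)$ with constant probability, \emph{on the i.i.d.\ uniform design itself}. So neither the population modulus nor the fixed-design modulus is the right quantity.

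\subsection{Our contributions}

\begin{itemize}
\item We define the martingale modulus $\omega_n$, and prove that it lower bounds the length of every valid interval, instance by instance (Theorem~\ref{thm:lower}). This is the main result. It needs no condition on the entropy of the class, on the functional, or on overlap.
\item We show that predictable linear weights attain $\omega_n$, up to a constant factor, under every adaptive policy with a given exploration floor (Theorem~\ref{thm:upper}). For kernel classes, a simple recursion is optimal without knowledge of the floor (Theorem~\ref{thm:kernel}).
\item We determine the largest possible price of adaptivity: it squares the sample size. We also give classes for which there is no price, and compute rates for a non-Donsker problem with a singular propensity score (Section~\ref{sec:cons}).
\end{itemize}

\paragraph{Notation:} We write $Pf=\int f\,dP$, and $\widehat P_n$ for the empirical measure. For a linear functional $r$ we set $\|r\|=\sup_{f\in\F}|r(f)|$. Evaluation at $z$ is denoted by $\delta_z$. Constants $c,C$ may change from line to line.

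\subsection{Related work}

\paragraph{Moduli of continuity:} Armstrong and Koles\'ar~\cite{AK} developed Donoho's theory into a theory of optimal inference for fixed designs. Like them and Low~\cite{Low}, we require coverage over the whole model and measure length at a single instance. For i.i.d.\ designs, the analyses closest to ours are~\cite{HW,MDWB}. Mixtures in which the design depends on the regression function go back to Robins and Ritov~\cite{RR}; see~\cite{RTLV} for H\"older classes.

\paragraph{Inference from adaptive data:} Self-normalized bounds~\cite{APS} are valid under all policies, but pay for the dimension. Lattimore~\cite{Lat} and Khamaru et al.~\cite{KDLMW} showed that this is unavoidable in linear models, by constructing particular policies. Lin et al.~\cite{Lin} bounded the price by the number of adaptive coordinates. Our lower bound instead applies to every class, at every i.i.d.\ design. Predictable weights were used for debiasing by Deshpande et al.~\cite{DMST} and in~\cite{KDLMW}, and the recursion in Theorem~\ref{thm:kernel} is a variant of theirs. Other work obtains asymptotic normality from known propensities~\cite{Had} or from stability of the design~\cite{Shen}. Backward induction against constrained adversaries is standard in online learning~\cite{RST}.

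\paragraph{Tools:} The lower bound adapts several classical ideas. We extract a first-order projection in the spirit of Pisier's work on $K$-convexity~\cite{Pis}, and use a change of density of the type introduced by Lewis~\cite{Lew}. We also use the Rademacher--Menshov dyadic decomposition.

\section{Problem set-up and preview}

\subsection{Problem set-up and some examples}

Let $\F$ be a convex, symmetric class of measurable functions from a space $\Zs$ to $[-1,1]$. Let $L$ be linear on its span, with $0<\|L\|<\infty$. For measurability, we assume that $\F$ has a countable subset $\F_0$ such that each $f\in\F$ is the pointwise limit of a sequence $f_k\in\F_0$ with $Lf_k\to Lf$.

A \emph{policy} is any sequence of Markov kernels $P_t$, giving the law of $Z_t$ given $(Z_s,Y_s)_{s<t}$. Given the past and $Z_t$, the noise $Y_t-\mu^*(Z_t)$ has mean zero and is sub-Gaussian with parameter $1$. This covers all outcomes in $[-1,1]$.

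An interval is \emph{honest at level $\alpha$} if it contains $L\mu^*$ with probability at least $1-\alpha$, for every $\mu^*\in\F$, every policy and every such noise law. A policy has \emph{floor} $\eta P$, where $P$ is a probability measure and $\eta\in(0,1]$, if $P_t\ge\eta P$ almost surely for all $t$. Some examples are:
\begin{description}
\item[Contextual bandits:] If the states are i.i.d.\ and the algorithm follows an exploration policy with probability $\eta$, then $P$ is the state-action law under that exploration policy.
\item[Markov chains:] A chain whose transition kernel dominates $\eta P$ has floor $\eta P$. It need not be stationary.
\item[Independent data:] The i.i.d.\ design $P$ has floor $P$.
\end{description}
No relation between $L$ and $P$ is assumed. For instance, $L$ may integrate against a measure that is singular with respect to $P$.

\subsection{Moving beyond the classical moduli}

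Let $Z_1,\dots,Z_n$ be i.i.d.\ from $P$. Write $\mathcal A_n$ for the set of random functions $\rf=\sum_{j\le k}\lambda_j(Z_1,\dots,Z_n)f_j$, where $k<\infty$, $f_j\in\F$, and the $\lambda_j$ are measurable convex weights. The two classical moduli are
\begin{align*}
\wpop_n(P)&=\sup\big\{Lf : f\in\F,\ nPf^2\le1\big\},\\
\wfix_n(P)&=\sup\Big\{\E L\rf:\rf\in\mathcal A_n,\ \sum_{t=1}^n\E\,\rf(Z_t)^2\le1\Big\}.
\end{align*}
Up to normalization, the first is the functional of~\cite{MDWB}. The second is an average over the design of Donoho's modulus $\sup\{Lf: f\in\F,\ \sum_tf(Z_t)^2\le1\}$.

We define the \emph{martingale modulus} by
\begin{equation}\label{eq:mod}
\omega_n(P)=\sup\Big\{\E L\rf\;:\;\rf\in\mathcal A_n,\quad \sum_{t=1}^n\E\Big(\E\big[\rf(Z_t)\mid Z_1,\dots,Z_t\big]\Big)^2\le1\Big\}.
\end{equation}
In words, $\rf$ need not be small at the design points. It need only \emph{appear} small at each point at the moment that point is sampled. The definition involves neither outcomes nor policies. We omit $P$ when it is clear.

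\section{Main results and their consequences}

\subsection{Non-asymptotic lower bounds}

\begin{theorem}\label{thm:lower}
For each $\varepsilon\in(0,1]$ there are constants $C$ and $n_0$, depending only on $\varepsilon$, such that the following holds for all $n\ge n_0$ and all $(\F,L,P)$. Let $\mathcal I$ be honest at level $\alpha\le1/10$, and let $\mu^*\in\frac12\F$. If the data are i.i.d., with $Z_t\sim P$ and outcomes in $\{\pm1\}$ of mean $\mu^*(Z_t)$, then
\[
\Prob\Big(\mathrm{length}(\mathcal I)\ \ge\ \frac{\omega_{\lceil n^{1+\varepsilon}\rceil}(P)}{(\log n)^{C}}\Big)\ \ge\ \frac14 .
\]
\end{theorem}

The proof is in Section~\ref{sec:pflower}. It uses honesty only for binary outcomes, so the bound is not caused by unusual noise. The interval may be nonlinear, and may be tailored to both $P$ and $\mu^*$.

The difficulty is that a function $\rf$ in~\eqref{eq:mod} is chosen \emph{after} the design, and may be large at the design points. A regression function must be fixed in advance, and the outcomes then leak information about it. We construct a prior and a policy whose selection of points cancels this leak.

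\subsection{Achieving the lower bounds}

\subsubsection{General classes}

Fix a floor $\eta P$ with $\eta n\ge2$, and put $\wb=\omega_{\lfloor\eta n/2\rfloor}(P)$. The procedure has two stages.

\paragraph{Stage I:} For linear functionals $r$, define $\Psi_n(r)=\|r\|$ and, backwards in $t$,
\begin{equation}\label{eq:dp}
\Psi_{t-1}(r)=\eta\int\min_{\gamma\in\R}\Big\{\Psi_t(r-\gamma\delta_z)+\frac{\gamma^2}{2\wb}\Big\}\,dP(z)+(1-\eta)\Psi_t(r).
\end{equation}

\paragraph{Stage II:} Set $r_0=L$. On seeing $Z_t$, let $\gamma_t$ minimize $\Psi_t(r_{t-1}-\gamma\delta_{Z_t})+\gamma^2/(2\wb)$, and set $r_t=r_{t-1}-\gamma_t\delta_{Z_t}$. Report
\begin{equation}\label{eq:ci}
\sum_{t=1}^n\gamma_tY_t\ \pm\ \Big\{\|r_n\|+\frac1{2\wb}\sum_{t=1}^n\gamma_t^2+\wb\log(2/\alpha)\Big\}.
\end{equation}

\begin{theorem}\label{thm:upper}
The interval~\eqref{eq:ci} is honest at level $\alpha$. For every $\mu^*\in\F$ and every policy with floor $\eta P$, its expected length is at most
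\[
2\{4+\log(2/\alpha)\}\;\omega_{\lfloor\eta n/2\rfloor}(P).
\]
\end{theorem}

The proof is in Section~\ref{sec:pfupper}. The procedure uses the floor but not the policy. A wrong floor affects its length but not its coverage.

Together, the two theorems show that predictable linear weights are essentially optimal. Suppose that \emph{some} honest interval has expected length $\theta$ on $n$ i.i.d.\ observations from $P$. Then with $O(n^{1+\varepsilon}/\eta)$ observations, the interval~\eqref{eq:ci} has expected length $O(\theta\log^Cn)$ under \emph{every} policy with floor $\eta P$.

\subsubsection{Kernel classes}

The recursion~\eqref{eq:dp} is not meant to be efficient. For kernels there is a simple alternative. Let $\F$ be the unit ball of an RKHS $\mathbb H$ whose kernel satisfies $\mathcal K(z,z)\le1$, and write $Lf=\ip{k_L}{f}_{\mathbb H}$. Starting from $g_0=0$, set
\begin{equation}\label{eq:sgd}
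g_t'=g_{t-1}+k_L/n,\qquad\gamma_t=g_t'(Z_t),\qquad g_t=g_t'-\gamma_t\mathcal K(\cdot,Z_t).
\end{equation}

\begin{theorem}\label{thm:kernel}
For every $\mu^*\in\F$, every floor $\eta P$ and every policy with that floor,
\[
\E\Big(\sum_{t=1}^n\gamma_tY_t-L\mu^*\Big)^2\le\frac{32}{\eta}\,\wpop_n(P)^2 .
\]
\end{theorem}

The proof is in Section~\ref{sec:pfkernel}. The estimator does not depend on the floor, and no effective-dimension condition is needed. For fixed $\eta$, the bound matches the i.i.d.\ lower bound of~\cite{MDWB}. So their functional remains the right one for kernel classes under adaptive sampling.

\subsection{Consequences for some concrete examples}\label{sec:cons}

The next result relates the three moduli. It and its corollaries are proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:compare}
For all $(\F,L,P)$ and $n\ge1$:
\begin{enumerate}
\item[(a)] $\omega_n\ge\max\{\wpop_n,\wfix_n\}$.
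\item[(b)] $\omega_{n^2}\le\sqrt2\,\wfix_n$.
\item[(c)] For every $\gamma\in L^2(P)$,
\[
\omega_n\le\sup_{f\in\F}|Lf-P(\gamma f)|+\sqrt{P\gamma^2/n}+\E\sup_{f\in\F}|(\widehat P_n-P)(\gamma f)|.
\]
\end{enumerate}
\end{proposition}

\subsubsection{The largest price of adaptivity}

By part (b) and Theorem~\ref{thm:upper}, the fixed-design accuracy for $n$ observations is attainable under adaptivity with $O(n^2/\eta)$ observations. This holds for every class, with no dependence on dimension. The exponent $2$ is sharp.

\begin{corollary}\label{cor:strata}
Consider the model~\eqref{eq:strata} with $P$ uniform and $2\le n\le d$. Then
\[
\wpop_n\le n^{-1/2},\qquad\wfix_n\le C\sqrt d/n,\qquad\omega_n\ge1/8 .
\]
Hence if $d\ge n^{1+\varepsilon}$ and $n\ge n_0(\varepsilon)$, then in the setting of Theorem~\ref{thm:lower} every honest interval has length at least $(\log n)^{-C(\varepsilon)}$ with probability at least $1/4$.
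\end{corollary}

Thus a short interval needs only about $\sqrt d$ observations if adaptivity can be ruled out, and $d^{1-o(1)}$ if it cannot.

\subsubsection{Classes for which adaptivity is free}

\begin{corollary}\label{cor:free}
Suppose that $\E\sup_{f\in\F}|\sum_i\sigma_ia_if(z_i)|\le\kappa\|a\|_2$ for all finite sequences $(a_i,z_i)$, where the $\sigma_i$ are independent random signs. Then $\wpop_n\le\omega_n\le3(1+\kappa)\wpop_n$ for all $L$, $P$ and $n$.
\end{corollary}

The hypothesis holds for bounded kernels. By Dudley's bound, it also holds for every class with a finite uniform entropy integral.

\subsubsection{A non-Donsker missing data problem without overlap}

Let $\Zs=[0,1]^d\cup\{\perp\}$, where $\perp$ marks a missing outcome. Let $P$ have density $x_1^\beta$ on the cube, with $\beta\ge0$, and put its remaining mass at $\perp$. For $s\in(0,1]$, let $\F$ consist of the functions bounded by $1$ with $f(\perp)=0$ and $|f(x)-f(y)|\le\|x-y\|_\infty^s$. Let $Lf=\int f\,dx$.

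\begin{corollary}\label{cor:holder}
For $n\ge2$ we have $c\,n^{-r}\le\omega_n\le C\,n^{-r}\log^2n$, where $c$ and $C$ depend only on $(s,\beta,d)$, and
\[
r=\min\Big\{\frac12,\ \frac sd,\ \frac{1+s}{\beta+1+2s},\ \frac{1+s}{\beta+d}\Big\}.
\]
\end{corollary}

The first three exponents come from the noise, the size of the class, and the singularity. The fourth comes from the interaction of the last two.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pflower}

In this proof, constants and $o(1)$ terms depend only on $\varepsilon$, and $n$ is large. Rescale $L$ so that $\|L\|=1$, and set
\[
N=\lceil n^{1+\varepsilon}\rceil,\quad m=\lceil n^{1+\varepsilon/2}\rceil,\quad\delta=\varepsilon/8,\quad p=m^{-\delta},\quad\Lambda=m^{\delta/2},\quad\rho=(\log m)^{-10/\delta}.
\]
Any $f/\sqrt N$ with $f\in\F$ is feasible in~\eqref{eq:mod}, so $\omega_N\ge N^{-1/2}\ge1/m$.

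\subsubsection{Set-up for auxiliary results}

Draw a \emph{pool} $Z_1,\dots,Z_m$ i.i.d.\ from $P$. Our policy will select its design points from the pool. For $u$ in the span of $\F$, write
\[
[u]=(Lu,u(Z_1),\dots,u(Z_m)),
\]
with coordinates indexed by $0,\dots,m$. Let $\|\cdot\|_Z$ be the norm on $\R^{1+m}$ that is the gauge of $\{[u]+w:u\in\F,\ \|w\|_\infty\le m^{-2}\}$. Note that $\|\cdot\|_\infty\le2\|\cdot\|_Z$. Throughout, $G$ is a standard Gaussian vector in $\R^m$.

The first lemma turns the modulus into a Gaussian perturbation that can move each pool point substantially.

\begin{lemma}\label{lem:witness}
There is $f_0\in\F$ with $Lf_0\ge\omega_N/2$ such that the following holds with probability at least $9/10$ over the pool. There are a matrix $\Delta\in\R^{(1+m)\times m}$ with rows $\Delta_0,\dots,\Delta_m$, and a vector $g\in\R_+^m$, satisfying
\begin{enumerate}
\item[(a)] $\E_G\|\Delta G\|_Z\le C\sqrt{\log m}$;
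\item[(b)] $\|g\|_2\le C$;
\item[(c)] $\Delta_{ii}\ge0$ and $|f_0(Z_i)|+\|\Delta_i\|_2\le C(\Delta_{ii}+g_i)$ for all $i\in[m]$.
\end{enumerate}
\end{lemma}

The second removes the components of the perturbation that are easy to learn.

\begin{lemma}\label{lem:lewis}
Let $S\subset[m]$, and suppose that $0<\|\Delta_i\|_2\le R\Delta_{ii}$ for all $i\in S$. There is a matrix $0\preceq M\preceq I$ such that, with $d_i=\|M^{1/2}\Delta_i\|_2$ and $v_i=M^{1/2}\Delta_i/d_i$,
\[
\sum_{i\in S:\,d_i>0}v_iv_i^\top\preceq\Lambda I\qquad\text{and}\qquad\#\{i\in S:d_i<\Delta_{ii}/2\}\le\frac{4R^2|S|}{\Lambda}.
\]
\end{lemma}

The third shows that adaptive selection can hide such a perturbation, and give the outcomes prescribed means.

\begin{lemma}\label{lem:select}
Let $(v_i)_{i\in S}$, with $S\subset[m]$, be unit vectors satisfying $\sum_iv_iv_i^\top\preceq\Lambda I$. Let $(e_i)_{i\in S}$ be numbers with $|e_i|\le\rho$. Let $T_1,\dots,T_m$ be i.i.d.\ Bernoulli$(p)$, independent of $G$.

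There is a randomized procedure that visits $i\in S$ in increasing order. When $T_i=1$, it produces first a bit $B_i$ and then
\[
W_i=\ip{v_i}{G}+\xi_i/\rho ,
\]
where $\xi_i$ is a fresh standard normal variable. There are also a filtration $(\Hs_i)$ and a predictable failure time, which is finite with probability $o(1)$, with the following properties. The variables $T_i$ are adapted, and $T_i$ is independent of $\Hs_{i-1}$. Before failure, $B_i$ and $W_i$ are adapted, and
\[
\Prob(B_i=1\mid\Hs_{i-1},T_i=1)=\tfrac12,\qquad\E[W_i\mid\Hs_{i-1},T_i=1,B_i=1]=e_i .
\]
\end{lemma}

\subsubsection{Main argument}

Fix a pool for which Lemma~\ref{lem:witness} holds.

\paragraph{Construction of the prior:} Let $S_1=\{i:\Delta_{ii}>g_i\}$. On $S_1$ we have $|f_0(Z_i)|+\|\Delta_i\|_2\le R\Delta_{ii}$ for a constant $R$. Given $S_j$, apply Lemma~\ref{lem:lewis} to obtain $M_j$, $d_{j,i}$ and $v_{j,i}$, and set
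\[
S_{j+1}=\{i\in S_j:d_{j,i}<\Delta_{ii}/2\}.
\]
Each step shrinks the set by a factor $4R^2/\Lambda$. Hence $S_{K+1}=\emptyset$ for $K=\lceil2/\delta\rceil+1$.

Let $G^1,\dots,G^K$ be independent copies of $G$, and put $X^j=\Delta M_j^{1/2}G^j$. Choose the amplitudes $c_1=\rho/\log^2m$ and $c_{j+1}=c_j\rho/\log m$, and define
\[
V=c_{K+1}[f_0]+\sum_{j=1}^Kc_jX^j .
\]
Since $M_j\preceq I$, Jensen's inequality gives $\E\|X^j\|_Z\le\E\|\Delta G\|_Z\le C\sqrt{\log m}$. So the event
\[
\mathcal E=\Big\{\sum_j\|X^j\|_Z\le\log m,\quad|X_i^j|\le3\sqrt{\log m}\,\|\Delta_i\|_2\ \text{ for all }i,j\Big\}
\]
has probability $1-o(1)$. On $\mathcal E$ we have $\|V\|_Z<1/2$. As $\mu^*\in\frac12\F$, there is then some $\mu\in\F$ with
\begin{equation}\label{eq:mu}
\|[\mu]-[\mu^*]-V\|_\infty\le m^{-2}.
\end{equation}
The variable $\sum_jc_jX^j_0$ is symmetric, and $\omega_N\ge1/m$. Therefore, with probability at least $1/2-o(1)$, the event $\mathcal E$ holds and
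\begin{equation}\label{eq:gap}
L\mu\ge L\mu^*+\Gamma,\qquad\text{where }\Gamma=c_{K+1}\,\omega_N/4\ge(\log n)^{-C}\omega_N .
\end{equation}

\paragraph{Construction of the policy:} Call level $j$ \emph{active} at $i$ if $i\in S_j$ and $d_{j,i}>0$. Run one copy of Lemma~\ref{lem:select} for each level $j$, on its active indices, with the vectors $v_{j,i}$ and the Gaussian $G^j$. The copies share the variables $T_i$, and otherwise use independent randomness. The targets are $e_{j,i}=0$ for $i\in S_{j+1}$, and
\begin{equation}\label{eq:target}
e_{j,i}=-\frac{c_{K+1}f_0(Z_i)+\sum_{j<l\le K}c_lX_i^l}{c_jd_{j,i}}\qquad\text{for }i\in S_j\setminus S_{j+1},
\end{equation}
truncated to $[-\rho,\rho]$. They depend only on the levels above $j$. On $\mathcal E$ no truncation occurs, since $d_{j,i}\ge\Delta_{ii}/2$ gives $|e_{j,i}|\le C\rho/\sqrt{\log m}$.

If level $j$ is active at $i$, put $O_{j,i}=c_jd_{j,i}W_{j,i}$. Otherwise, put $O_{j,i}=c_jX_i^j$ and let $B_{j,i}$ be a fresh fair bit. Go through $i=1,\dots,m$, and \emph{record} index $i$ if $T_i=B_{1,i}=\dots=B_{K,i}=1$. A recorded index receives an outcome in $\{\pm1\}$ whose mean is the score
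\[
\Theta_i=\mu^*(Z_i)+c_{K+1}f_0(Z_i)+\sum_{j=1}^KO_{j,i},
\]
clipped to $[-1,1]$. Call this experiment $H_0$. The data are its first $n$ records.

Clipping is negligible. By Lemma~\ref{lem:witness}(a) we have $\|\Delta_i\|_2\le C\sqrt{\log m}$. Each $O_{j,i}$ is therefore a centered Gaussian variable with standard deviation at most $C(\log m)^{-3/2}$, where we draw the $\xi$'s in advance for all $i$. As $|\mu^*|\le1/2$, it follows that
\begin{equation}\label{eq:clip}
\E(|\Theta_i|-1)_+\le m^{-3}.
\end{equation}
The same bound holds if any of the $O_{j,i}$ are omitted from the score.

\paragraph{The records look i.i.d.:} For $1\le j\le K+1$, let $H_j$ be the following modification of $H_0$. The bits of the levels $l<j$ are replaced by fresh fair bits, and the score is replaced by
\[
\Theta_i^{(j)}=\begin{cases}\mu^*(Z_i)+c_{K+1}f_0(Z_i)+\sum_{l\ge j}O_{l,i},&i\in S_j,\\ \mu^*(Z_i),&i\notin S_j.\end{cases}
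\]
We claim that the laws of the records under consecutive experiments are within $o(1)$ in total variation.

The experiments $H_0$ and $H_1$ differ only in the outcomes at indices $i\notin S_1$, whose means are shifted by at most $|V_i|$. These outcomes are conditionally independent given everything else, and $|\mu^*|\le1/2$. So the Kullback--Leibler divergence is at most
\[
\tfrac43\,\E\sum_{i\notin S_1}V_i^2\le Cc_1^2\|g\|_2^2=o(1),
\]
by parts (b) and (c) of Lemma~\ref{lem:witness}.

To compare $H_j$ with $H_{j+1}$, condition on $G^l$ and on the auxiliary randomness of level $l$, for all $l>j$. This fixes the targets of level $j$. It also makes the outputs of the higher levels at step $i$ functions of $T_1,\dots,T_i$. In $H_j$, the records depend on $G^j$ only through the bits and the variables $W_{j,i}$ of level $j$. So Lemma~\ref{lem:select} still applies after conditioning on the earlier records. Until failure, the bit $B_{j,i}$ is conditionally fair, and given $B_{j,i}=1$ the conditional mean of $O_{j,i}$ at an active index is $c_jd_{j,i}e_{j,i}$.

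Provided that no target is truncated, the conditional mean of $\Theta_i^{(j)}$ is then exactly $\Theta_i^{(j+1)}$:
\begin{itemize}
\item For $i\in S_{j+1}$, either $e_{j,i}=0$, or $d_{j,i}=0$ and $O_{j,i}=0$.
\item For $i\in S_j\setminus S_{j+1}$, the higher levels are inactive, and~\eqref{eq:target} cancels everything except $\mu^*(Z_i)$.
\item For $i\notin S_j$, both scores equal $\mu^*(Z_i)$.
\end{itemize}
The law of a binary outcome is determined by its mean, so we can couple $H_j$ and $H_{j+1}$ one step at a time. The coupling breaks only through failure, truncation or clipping. By~\eqref{eq:clip}, these have total probability $o(1)$. This proves the claim.

In $H_{K+1}$, the indices are recorded independently with probability $2^{-K}p$, and the outcomes have mean $\mu^*$. Since $2^{-K}pm\ge2n$, both $H_{K+1}$ and $H_0$ produce at least $n$ records with probability $1-o(1)$.

\paragraph{The records come from an instance of the model:} Condition on $G^1,\dots,G^K$ in $\mathcal E$, and let $\mu$ satisfy~\eqref{eq:mu}. The noises $\xi_{j,i}$ are fresh. Hence the mean of $\Theta_i$, given all earlier variables and the decision to record $i$, is $\mu^*(Z_i)+V_i$. This is within $m^{-2}$ of $\mu(Z_i)$.

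Let $P_t$ be the conditional law of the $t$-th recorded point given the earlier records. If the pool runs out, we pad the records with a fixed point and outcomes of mean $\mu$. This defines a policy. Running it with binary outcomes of mean exactly $\mu$ gives an instance of the model. By the tower property, the law of this instance differs from that of the padded records by at most
\[
\sum_{i=1}^m\Big\{m^{-2}+\E\big[(|\Theta_i|-1)_+\mid G^1,\dots,G^K\big]\Big\}
\]
in total variation. By~\eqref{eq:clip}, this bound has expectation $o(1)$.

\paragraph{Putting together the pieces:} By honesty and~\eqref{eq:gap}, under $H_0$ the interval meets $[L\mu^*+\Gamma,\infty)$ with probability at least $(1-\alpha)/2-o(1)$. The same is therefore true under $H_{K+1}$.

Now average over the pool. Given that there are at least $n$ records, the first $n$ records of $H_{K+1}$ are i.i.d.\ with design $P$ and mean $\mu^*$. So under this i.i.d.\ law, the interval meets $[L\mu^*+\Gamma,\infty)$ with probability at least $0.9\times0.45-o(1)$. It also contains $L\mu^*$ with probability at least $0.9$. Its length is thus at least $\Gamma$ with probability at least $0.305-o(1)\ge1/4$. \qed

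\subsubsection{Proof of Lemma~\ref{lem:witness}}

We use a standard property of the Hoeffding decomposition $H=\sum_AH_A$ of a function of i.i.d.\ coordinates, which we call \emph{slots}. Suppose that the slots are divided into blocks of size at least $b'$, and that $H$ is symmetric within each block. Then the components are orthogonal, and $\E H_A^2$ depends only on how many slots $A$ takes from each block. Hence $\E H_A^2\le(b')^{-k}\E H^2$ if $A$ takes one slot from each of $k$ blocks. Moreover, for any set $\mathcal S$ of at most $m\le b'$ slots,
\begin{equation}\label{eq:hoef}
\sum_{A\subset\mathcal S,\ |A|\ge q}\E H_A^2\le(m/b')^q\,\E H^2 .
\end{equation}

\paragraph{Symmetrization:} Let $J=\lceil6/\delta\rceil$ and $b=\lfloor N/J\rfloor$, so that $m/(b-1)\le m^{-\delta}$. Take $\rf\in\mathcal A_N$, feasible in~\eqref{eq:mod}, with $\E L\rf\ge\omega_N/2$. Replace it by its conditional expectation given the first $Jb$ slots. Split these slots into $J$ consecutive blocks, and average $\rf$ over permutations within blocks. The mean $f_0=\E\rf\in\F$ is unchanged.

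Consider a slot in block $k$ that holds the point $z$. Let $\bar e_k$ be the conditional mean of $\rf(z)$ given this slot and all earlier blocks. By Jensen's inequality, $\E\bar e_k^2$ is at most the average of $b$ of the terms in the constraint of~\eqref{eq:mod}. So $\E\bar e_k^2\le1/b$.

Let $\phi_k(z_1,\dots,z_k)$ be the Hoeffding component of $\rf$ for one slot from each of the first $k$ blocks, with $\phi_0=f_0$. Its values lie in the span of $\F$. The function
\[
\psi_k(z_1,\dots,z_{k-1};z):=\phi_k(z_1,\dots,z_{k-1},z)(z)+\phi_{k-1}(z_1,\dots,z_{k-1})(z)
\]
is the Hoeffding component of $\bar e_k$ for one slot from each earlier block, with $z$ held fixed. Therefore
\begin{equation}\label{eq:psi}
\E\psi_k^2\le b^{-k}.
\end{equation}

\paragraph{Definition of $\Delta$:} Give the pool indices independent uniform labels $\ell(i)\in[J]$ and independent random signs $\sigma_i$. Let $I_l=\{i:\ell(i)=l\}$. For $x\in\R^m$ and $0\le k\le J$, define
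\[
U_k(x)=\sum_{i_1\in I_1,\dots,i_k\in I_k}x_{i_1}\cdots x_{i_k}\,\phi_k(Z_{i_1},\dots,Z_{i_k}).
\]
Write $U_k=U_k(\sigma)$. Let $\partial_iU_k$ be the derivative in $x_i$ at $\sigma$, and let $U_k^{(i)}=U_k-\sigma_i\partial_iU_k$ be the sum of the terms that do not involve $i$. Let $\chi_{k,i}\in\{\pm1\}$ be the sign of $\partial_iU_k(Z_i)$.

Denote by $\E'$ the expectation over labels and signs only. We take the $j$-th column of $\Delta$ to be
\[
\sum_{k=1}^J\E'\big[\chi_{k,j}\,[\partial_jU_k]\big],\qquad\text{so that}\qquad\Delta_{ii}=\sum_{k=1}^J\E'|\partial_iU_k(Z_i)| .
\]

\paragraph{Proof of (b) and (c):} Let $a_{k,i}=\E'|U_k^{(i)}(Z_i)|$, so that $a_{0,i}=|f_0(Z_i)|$. Define
\[
R_{k,i}=\sum_{i_1\in I_1\setminus\{i\},\dots,i_{k-1}\in I_{k-1}\setminus\{i\}}\sigma_{i_1}\cdots\sigma_{i_{k-1}}\psi_k(Z_{i_1},\dots,Z_{i_{k-1}};Z_i),
\]
and set $g_i=a_{J,i}+\sum_{k=1}^J\E'|R_{k,i}|$. Orthogonality of the signs and~\eqref{eq:psi} give $\E R_{k,i}^2\le m^{k-1}b^{-k}\le1/m$. Similarly, $\E a_{J,i}^2\le(m/b)^J\le1/m$. Thus $\E\|g\|_2^2\le C$, and (b) holds with probability at least $0.95$.

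On the event $\ell(i)=k$, the definition of $\psi_k$ gives
\[
\partial_iU_k(Z_i)=-U_{k-1}^{(i)}(Z_i)+R_{k,i}.
\]
The right side does not depend on $\ell(i)$. Hence $a_{k-1,i}\le J\,\E'|\partial_iU_k(Z_i)|+\E'|R_{k,i}|$. Summing over $k$ yields
\begin{equation}\label{eq:amp}
\sum_{k=0}^Ja_{k,i}\le J\Delta_{ii}+g_i .
\end{equation}

For each $l\le k$ we have $U_k=\sum_{j\in I_l}\sigma_j\partial_jU_k$, with coefficients that do not depend on the signs in $I_l$. By the triangle inequality and Khintchine's inequality,
\[
\|\Delta_i\|_2\le\sum_{k=1}^J\sum_{l\le k}\E'\Big(\sum_{j\in I_l}\partial_jU_k(Z_i)^2\Big)^{1/2}\le CJ\sum_{k=1}^J\E'|U_k(Z_i)|\le CJ\Big(\Delta_{ii}+\sum_{k=1}^Ja_{k,i}\Big).
\]
Together with~\eqref{eq:amp}, this proves (c).

\paragraph{Proof of (a):} We first show that for fixed labels, fixed $x\in[-1,1]^m$ and $1\le k\le J$,
\begin{equation}\label{eq:chaos}
\E\,\big\|[U_k(x)]\big\|_Z\le C,
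\end{equation}
where the expectation is over the pool. By multilinearity we may assume that $x\in[0,1]^m$, at the cost of a factor $2^k$.

Assign each index $i\in I_l$, for $l\le k$, its own slot in block $l$. Given $\lambda\in[0,1]^k$, place $Z_i$ in its slot with probability $\lambda_lx_i$, independently over $i$. Fill all other slots with fresh draws from $P$. Let $\Phi(\lambda)\in\F$ be the conditional mean of $\rf$ given the pool. Then
\[
\Phi(\lambda)=\sum_{A\subset I_1\cup\dots\cup I_k}\Big(\prod_{i\in A}\lambda_{\ell(i)}x_i\Big)\,\rf_A ,
\]
where $\rf_A$ is the Hoeffding component evaluated at the points of $A$. The coefficient of $\lambda_1\cdots\lambda_k$ in this polynomial is $U_k(x)$.

Let $\Phi^>$ collect the terms with $|A|>J$. Then $\Phi-\Phi^>$ has degree at most $J$ in each variable. Lagrange interpolation on the grid $\{0,1/J,\dots,1\}^k$ gives
\[
U_k(x)=\sum_\lambda w_\lambda\{\Phi(\lambda)-\Phi^>(\lambda)\},\qquad\text{with }\sum_\lambda|w_\lambda|\le C .
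\]
We have $\|[\Phi(\lambda)]\|_Z\le1$, so it remains to bound $\Phi^>$.

Each coordinate of $[\Phi^>(\lambda)]$ has second moment at most $Cm^{-\delta J}\le Cm^{-6}$. For coordinate $0$, and for indices $i$ without a slot, this follows directly from~\eqref{eq:hoef}. For an index $i$ with a slot, condition on $Z_i$, and separate the terms according to whether $i\in A$. Each of the two sums consists of Hoeffding components of order at least $J$, with coefficients in $[0,1]$, of a function of the remaining slots. That function is bounded by $2$ and is symmetric within blocks. So~\eqref{eq:hoef} applies with $b'=b-1$. It follows that $\E\|[\Phi^>(\lambda)]\|_\infty\le Cm^{-5/2}$, which proves~\eqref{eq:chaos}.

Finally, we have
\[
\Delta G=\sum_{k=1}^J\sum_{l\le k}\E'\big[[U_k(x^{k,l})]\big],
\]
where $x^{k,l}_j=\chi_{k,j}G_j$ for $j\in I_l$, and $x_j^{k,l}=\sigma_j$ otherwise. Given the pool, labels and signs, the entries on $I_l$ are i.i.d.\ standard normal. Hence $x^{k,l}$ is independent of the pool given the labels. By~\eqref{eq:chaos} and homogeneity in the entries on $I_l$,
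\[
\E\|\Delta G\|_Z\le C\,\E\|G\|_\infty\le C\sqrt{\log m}.
\]
By Markov's inequality, (a) holds with probability at least $0.95$. \qed

\subsubsection{Proof of Lemma~\ref{lem:lewis}}

For $D\in(0,\infty)^S$, let $M(D)=\big(I+\Lambda^{-1}\sum_{i\in S}\Delta_i\Delta_i^\top/D_i\big)^{-1}$. Fix $\tau>0$. The map $D\mapsto(\tau+\Delta_i^\top M(D)\Delta_i)_{i\in S}$ is continuous and sends the box $\prod_i[\tau,\tau+\|\Delta_i\|_2^2]$ into itself. By Brouwer's theorem it has a fixed point. At the fixed point,
\[
\sum_{i\in S}\frac{M^{1/2}\Delta_i\Delta_i^\top M^{1/2}}{\tau+\Delta_i^\top M\Delta_i}=\Lambda(I-M)\preceq\Lambda I .
\]
Taking traces gives $\mathrm{tr}(I-M)\le|S|/\Lambda$. Let $\tau\to0$ along a sequence on which $M$ converges. The limit satisfies the first claim and the same trace bound.

Let $\mathsf e_i$ be the $i$-th coordinate vector. For $i\in S$,
\[
\Delta_{ii}=\ip{M\Delta_i}{\mathsf e_i}+\ip{\Delta_i}{(I-M)\mathsf e_i}\le d_i+R\Delta_{ii}\|(I-M)\mathsf e_i\|_2 .
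\]
So $d_i<\Delta_{ii}/2$ forces $\|(I-M)\mathsf e_i\|_2>1/(2R)$. The second claim follows, since $\sum_i\|(I-M)\mathsf e_i\|_2^2\le\mathrm{tr}(I-M)\le|S|/\Lambda$. \qed

\subsubsection{Proof of Lemma~\ref{lem:select}}

\paragraph{The procedure:} Let $\Hs_i$ be generated by $T_1,\dots,T_i$ and by the noisy linear observations of $G$, described below, that are made up to step $i$. The posterior of $G$ given $\Hs_i$ is Gaussian, say $\mathcal N(h_i,\Sigma_i)$, with $I=\Sigma_0\succeq\Sigma_1\succeq\cdots$. For $t\in S$, put
\[
a_t=\ip{v_t}{h_{t-1}},\qquad q_t=1-\ip{v_t}{\Sigma_{t-1}v_t}.
\]
Declare failure at the first $t$ with $|a_t|>1/8$ or $q_t>1/2$. From then on the bits are fair coins, and no further observations of $G$ enter $\Hs$.

Before failure, when $T_t=1$, first observe $\sqrt{\tau_t}\ip{v_t}{G}+\zeta_t$, where $\zeta_t$ is a fresh standard normal variable. Let $w=1-q_t\ge1/2$. This observation moves the posterior mean of $\ip{v_t}{G}$ by $s\Xi$. Here the standardized innovation $\Xi$ is conditionally standard normal, and $s^2=\tau_tw^2/(1+\tau_tw)$.

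Choose $\tau_t$ so that $s=\sqrt{\pi/2}\,|e_t-a_t|$. This is possible because $s\le1/2$, and it gives $\tau_t\le8s^2$. Set $B_t=1$ if $\Xi$ has the sign of $e_t-a_t$, with zero counted as positive. Then observe $W_t$. The bit is fair, and $\E|\Xi|=\sqrt{2/\pi}$ gives the required conditional mean. It remains to bound the probability of failure.

\paragraph{Bounds on the covariances:} Let $\kappa_{ti}=\ip{v_t}{\Sigma_{i-1}v_i}$, which lies in $[-1,1]$. We claim that, pathwise,
\begin{equation}\label{eq:rowcol}
\sum_{t\in S}\kappa_{ti}^2\le\Lambda\qquad\text{and}\qquad\sum_{i\in S}\kappa_{ti}^2\le\Lambda':=C\Lambda\log^2m .
\end{equation}
The first bound holds because $\|\Sigma_{i-1}v_i\|_2\le1$.

For the second, let $u=1+\lceil\log_2m\rceil$. For a dyadic interval $Q=(j,j']$, put $D_Q=\Sigma_j-\Sigma_{j'}$, so that $0\preceq D_Q\preceq I$. The matrix $I-\Sigma_{i-1}$ is a sum of at most $u$ such matrices. By the Cauchy--Schwarz inequality,
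\[
\sum_i\kappa_{ti}^2\le(u+1)\sum_i\Big\{\ip{v_t}{v_i}^2+\sum_Q\ip{D_Qv_t}{v_i}^2\Big\}\le(u+1)\Lambda\Big\{1+\sum_Q\ip{v_t}{D_Qv_t}\Big\}.
\]
The last sum telescopes at each of the $u$ scales, so it is at most $u$. This proves~\eqref{eq:rowcol}.

\paragraph{Moment bounds:} Let $y_i=a_i^2+\rho^2$ before failure, and $y_i=0$ from failure onwards. The two observations at step $i$ have total precision $\tau_i+\rho^2\le Cy_i$, and this precision is predictable. The Gaussian update formula gives
\begin{equation}\label{eq:q}
q_t\le C\sum_{i<t}T_i\kappa_{ti}^2y_i .
\end{equation}
Moreover, $a_t$ is a sum of conditionally Gaussian martingale increments whose conditional variances add up to $q_t$. Embedding these in a Brownian motion, the Burkholder--Davis--Gundy inequality gives $\E a_t^{2k}\le(Ck)^{2k}\E q_t^k$. We use
\[
k=\Big\lfloor\frac{\delta\log m}{10\log\log m}\Big\rfloor,\qquad\text{and we write }b_k=k2^{k+1}=m^{o(1)}.
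\]

We need an inequality of Rosenthal type. Let $x_i\ge0$ be bounded and adapted. Put $\mathsf S=\sum_ix_i$ and $\mathsf A=\sum_i\E[x_i\mid\Hs_{i-1}]$. Summing the inequality $(s+x)^k-s^k\le\frac12b_k(s^{k-1}x+x^k)$ along the partial sums gives
\[
\E\mathsf S^k\le\tfrac12b_k\Big(\E[\mathsf S^{k-1}\mathsf A]+\sum_i\E x_i^k\Big).
\]
Since $b_k\mathsf S^{k-1}\mathsf A\le\mathsf S^k+(b_k\mathsf A)^k$, we obtain
\[
\E\mathsf S^k\le\E(b_k\mathsf A)^k+b_k\sum_i\E x_i^k .
\]

Apply this with $x_i=T_i\kappa_{ti}^2y_i$ for $i<t$. By Jensen's inequality and the second bound in~\eqref{eq:rowcol}, we have $\mathsf A^k\le(p\Lambda')^{k-1}p\sum_i\kappa_{ti}^2y_i^k$. Also $b_kp\Lambda'\le1$. Hence~\eqref{eq:q} gives
\[
\E q_t^k\le C^kp\sum_i\E[\kappa_{ti}^2y_i^k].
\]
Sum over $t$, and use the first bound in~\eqref{eq:rowcol}. This yields
\[
\sum_{t\in S}\E(a_t^{2k}+q_t^k)\le(Ck)^{2k}p\Lambda\sum_{i\in S}\big(\E a_i^{2k}+\rho^{2k}\big).
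\]
All terms are finite, and $(Ck)^{2k}p\Lambda\le m^{\delta/4}m^{-\delta/2}\le1/2$. So the left side is at most $m\rho^{2k}=m^{-1+o(1)}$. By Markov's inequality, failure has probability at most $64^km^{-1+o(1)}=o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:pfupper}

By induction, each $\Psi_t$ is convex and $1$-Lipschitz for $\|\cdot\|$. It is also measurable in the points and weights that define $r$, since the supremum can be taken over $\F_0$ and the minimum over rational $\gamma$. The minimizer $\gamma_t$ is unique, and is a measurable function of $Z_1,\dots,Z_t$.

\paragraph{Coverage:} Let $\xi_t=Y_t-\mu^*(Z_t)$. The estimation error is $-r_n(\mu^*)+\sum_t\gamma_t\xi_t$, and its first term is at most $\|r_n\|$ in absolute value. Under any policy, the two processes
\[
\exp\Big\{\pm\sum_{s\le t}\frac{\gamma_s\xi_s}{\wb}-\sum_{s\le t}\frac{\gamma_s^2}{2\wb^2}\Big\}
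\]
are supermartingales. Markov's inequality, applied to each, gives coverage $1-\alpha$.

\paragraph{Duality:} Let $k=\lfloor\eta n/2\rfloor$, and let $Z_1,\dots,Z_k$ be i.i.d.\ from $P$. Consider the Hilbert space of sequences $\gamma=(\gamma_t(Z_1,\dots,Z_t))_{t\le k}$, with $|\gamma|^2=\sum_t\E\gamma_t^2$. For $\rf\in\mathcal A_k$, let $e(\rf)$ be the sequence of conditional means in~\eqref{eq:mod}. Rescaling $\rf$ shows that $\E L\rf\le\wb\max\{1,|e(\rf)|\}$. Therefore
\[
\min_\gamma\Big\{\E L\rf-\ip{\gamma}{e(\rf)}+\frac{|\gamma|^2}{2\wb}\Big\}=\E L\rf-\frac{\wb}2|e(\rf)|^2\le\wb .
\]
The minimizer lies in the weakly compact ball of radius $\wb\sqrt k$. The objective is affine in $\rf$, and is convex and weakly lower semicontinuous in $\gamma$. By the minimax theorem, a single $\gamma^*$ makes the objective at most $\wb$ for all $\rf$.

We have $\ip{\gamma^*}{e(\rf)}=\E\sum_t\gamma_t^*\rf(Z_t)$. Let $\rf$ select the maximizer of $Lf-\sum_t\gamma_t^*f(Z_t)$ over increasing finite subsets of $\F_0\cup\{0\}$. Monotone convergence then gives
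\begin{equation}\label{eq:dual}
\E\Big[\Big\|L-\sum_{t\le k}\gamma_t^*\delta_{Z_t}\Big\|+\frac1{2\wb}\sum_{t\le k}(\gamma_t^*)^2\Big]\le\wb .
\end{equation}

\paragraph{Length:} The minimum in~\eqref{eq:dp} is at most $\Psi_t(r)$ at every $z$, because $\gamma=0$ is allowed. The measure $P_t-\eta P$ is nonnegative and has mass $1-\eta$. Hence $\Psi_t(r_t)+\sum_{s\le t}\gamma_s^2/(2\wb)$ is a supermartingale under any policy with floor $\eta P$. In particular,
\[
\E\Big[\|r_n\|+\frac1{2\wb}\sum_t\gamma_t^2\Big]\le\Psi_0(L).
\]

To bound $\Psi_0(L)$, consider a reference process in which each round yields a draw from $P$ with probability $\eta$, and nothing otherwise. By~\eqref{eq:dp}, $\Psi_0(L)$ is at most the expected cost of any predictable rule in this process. Use $\gamma^*$ on the first $k$ draws. The number of draws is independent of their values, and is below $k$ with probability at most $e^{-\eta n/8}\le e^{-k/4}$. On that event, the cost is at most $\|L\|+\sum_t|\gamma_t^*|+\sum_t(\gamma_t^*)^2/(2\wb)$. We have $\|L\|\le\sqrt k\,\wb$, and $|\gamma^*|^2\le2\wb^2$ by~\eqref{eq:dual}. Thus
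\[
\Psi_0(L)\le\wb+e^{-k/4}\big\{(1+\sqrt2)\sqrt k+1\big\}\wb\le4\wb ,
\]
which proves the bound on the length. \qed

\subsection{Proof of Theorem~\ref{thm:kernel}}\label{sec:pfkernel}

Since $g_n=k_L-\sum_t\gamma_t\mathcal K(\cdot,Z_t)$, the error equals $-\ip{g_n}{\mu^*}_{\mathbb H}+\sum_t\gamma_t\xi_t$. Expanding the squares in~\eqref{eq:sgd} gives
\begin{equation}\label{eq:energy}
\|g_t\|_{\mathbb H}^2+\gamma_t^2\le\|g_t'\|_{\mathbb H}^2\le\|g_{t-1}\|_{\mathbb H}^2+\tfrac2nLg_t' .
\end{equation}
Let $A^2=\max_t\E[\|g_t'\|_{\mathbb H}^2+\sum_{s<t}\gamma_s^2]$, which is finite. By the first inequality in~\eqref{eq:energy}, we have $\E[\|g_n\|_{\mathbb H}^2+\sum_t\gamma_t^2]\le A^2$. So the mean-squared error is at most $2A^2$.

Put $w=\wpop_n(P)/\sqrt\eta$. By rescaling, $Lg\le w\{\|g\|_{\mathbb H}+(n\eta Pg^2)^{1/2}\}$ for all $g\in\mathbb H$. The function $g_t'$ is determined before round $t$, so the floor gives $\eta\,\E P(g_t')^2\le\E\gamma_t^2$. Summing~\eqref{eq:energy} and applying the Cauchy--Schwarz inequality,
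\[
A^2\le\frac{2w}n\sum_{t=1}^n\Big\{\E\|g_t'\|_{\mathbb H}+(n\E\gamma_t^2)^{1/2}\Big\}\le4wA .
\]
Hence $2A^2\le32w^2$. \qed

\section{Discussion}

We have shown that a single quantity governs honest inference on linear functionals under unknown adaptive policies. It applies to every bounded, convex and symmetric class, and to every degree of overlap. As with fixed designs, linear estimators suffice. Several questions remain.

\begin{itemize}
\item Theorem~\ref{thm:lower} loses a factor $n^\varepsilon$ in sample size. This does not affect polynomial rates of convergence, but we do not know whether it can be reduced to a polylogarithmic factor.
\item Our general lower bound concerns honest intervals. The policies in its proof need not have floor $\eta P$. So it does not settle the minimax risk of point estimation under a floor, except when $\omega_n$ is comparable to $\wpop_n$.
\item For general classes, the interval~\eqref{eq:ci} is tuned to a floor and may be expensive to compute. It is open whether one interval can be optimal for all floors at once.
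\item We have taken the noise level to be comparable to the bound on the class. When the noise is much smaller, a policy has less room to select on it, and a different modulus may be needed.
\end{itemize}

\appendix
\section{Proofs for the examples}\label{app}

\subsection{Proof of Proposition~\ref{prop:compare}}

For (a), a deterministic function that is feasible for $\wpop_n$ is feasible in~\eqref{eq:mod}. By Jensen's inequality, so is any $\rf$ that is feasible for $\wfix_n$.

For (b), we may assume that $n\ge2$. Take a feasible $\rf\in\mathcal A_{n^2}$, and average it over all permutations of the sample. Then $\E(\E[\rf(Z_1)\mid Z_1])^2\le n^{-2}$. Let $\bar\rf=\E[\rf\mid Z_1,\dots,Z_n]$. Applying~\eqref{eq:hoef} conditionally on $Z_1$ gives
\[
\E\,\bar\rf(Z_1)^2\le\frac1{n^2}+\frac{n-1}{n^2-1}\le\frac2n .
\]
By symmetry, $\bar\rf/\sqrt2$ is feasible for $\wfix_n$.

For (c), write
\[
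L\rf=\{L\rf-P(\gamma\rf)\}+(P-\widehat P_n)(\gamma\rf)+\frac1n\sum_t\gamma(Z_t)\rf(Z_t).
\]
In the expectation of the last term, we may replace $\rf(Z_t)$ by its conditional mean given $Z_1,\dots,Z_t$. The Cauchy--Schwarz inequality then bounds that expectation by $\sqrt{P\gamma^2/n}$. \qed

\subsection{Proof of Corollary~\ref{cor:strata}}

The first bound holds because $Pf^2\ge\tau^2$.

For the second, take $\gamma_i=\frac d{n(n-1)}\sum_{j\ne i}\mathbf 1\{X_j=X_i\}(A_i-A_j)$. The stratum effects cancel, so $\sum_i\gamma_if(Z_i)=\tau Q$, where
\[
Q=\frac d{n(n-1)}\sum_{i<j}\mathbf 1\{X_i=X_j\}(A_i-A_j)^2 .
\]
The summands are pairwise independent, so $\E Q=1$ and $\mathrm{var}(Q)\le Cd/n^2$. For $n\le d$ we also have $\sum_i\E\gamma_i^2\le Cd/n^2$. Hence
\[
\wfix_n\le\E|Q-1|+\Big(\sum_i\E\gamma_i^2\Big)^{1/2}\le C\sqrt d/n .
\]

For the third, let $\tau=1/8$ and $b_0=0$. Define $b_t(X_t)=-\tau A_t$, and $b_t(x)=b_{t-1}(x)/(1-1/d)$ for $x\ne X_t$. Each sequence $(b_t(x))_t$ is a martingale, and $|b_n|\le\tau(1-1/d)^{-n}\le1/2$. So $\rf(x,a)=b_n(x)+\tau a$ belongs to $\mathcal A_n$. It satisfies
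\[
\E[\rf(Z_t)\mid Z_1,\dots,Z_t]=b_t(X_t)+\tau A_t=0 ,
\]
which gives $\omega_n\ge1/8$. The last claim follows from Theorem~\ref{thm:lower}. \qed

\subsection{Proof of Corollary~\ref{cor:free}}

Let $w=\wpop_n$. The minimax argument that gave~\eqref{eq:dual}, applied to deterministic $f$, yields $\gamma\in L^2(P)$ with
\[
\sup_{f\in\F}|Lf-P(\gamma f)|+\frac{P\gamma^2}{2nw}\le w .
\]
By symmetrization, the last term in Proposition~\ref{prop:compare}(c) is at most $2\kappa\sqrt{P\gamma^2/n}$. Hence $\omega_n\le\{1+\sqrt2(1+2\kappa)\}w\le3(1+\kappa)w$. \qed

\subsection{Proof of Corollary~\ref{cor:holder}}

We may assume that $n$ is large.

\paragraph{Lower bound:} We use Proposition~\ref{prop:compare}(a). The constant function $n^{-1/2}$ on the cube is feasible for $\wpop_n$. So is $(h-x_1)_+^s$ with $h=n^{-1/(\beta+1+2s)}$. These give the first and third exponents.

Next, tile the slab $\{x_1\le t\}$ with cubes of side $h$, where $nt^\beta h^d\le1/2$. Each cube contains no design point with probability at least $1/2$. Let $\rf$ equal $\mathrm{dist}(x,\partial Q)^s$ on each empty cube $Q$, and zero elsewhere. Then $\rf$ vanishes on the design, so $\wfix_n\ge cth^s$. The choices $(t,h)\asymp(1,n^{-1/d})$ and $t=h\asymp n^{-1/(\beta+d)}$ give the other two exponents.

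\paragraph{Upper bound:} Let $D=\max\{d,1+2s\}$, and let $h$ be the smallest power of two that is at least $n^{-1/(\beta+D)}$. Apply Proposition~\ref{prop:compare}(c) with
\[
\gamma(x)=x_1^{-\beta}\big(\mathbf 1\{x_1\ge h\}+\mathbf 1\{h\le x_1<2h\}\big).
\]
The first term of the bound is at most $h^{1+s}$. For dyadic $t\in[h,1/2]$, let $\gamma^t$ be the restriction of $\gamma$ to the slab $\{t\le x_1<2t\}$. Then $P(\gamma^t)^2\le Ct^{1-\beta}$.

Approximate $f$ by functions that are constant on dyadic cubes, with sides $u$ running from $1$ down to $u_t\asymp(nt^\beta)^{-1/d}$. Note that $u_t\le Ct$. The slab meets $O(u^{-d}\max\{t,u\})$ cubes of side $u$. By the Cauchy--Schwarz inequality, the increment at scale $u$ contributes at most
\[
Cu^s\big(u^{-d}\max\{t,u\}\,t^{1-\beta}/n\big)^{1/2}
\]
to the expected supremum. The remainder below the finest scale contributes at most $Ctu_t^s$.

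The displayed bound is monotone in $u$ on each side of $u=t$. So each of these terms, and also $\sqrt{P(\gamma^t)^2/n}$, is at most a constant times the largest of
\[
t(nt^\beta)^{-s/d},\qquad t^{1+s}(nt^{\beta+d})^{-1/2},\qquad t^{(1-\beta)/2}n^{-1/2}.
\]
These are monotone in $t$. They are $O(h^{1+s})$ at $t=h$, and $O(n^{-s/d}+n^{-1/2})$ at $t=1$. Summing over the $O(\log^2n)$ pairs $(t,u)$ completes the proof. \qed

\end{document}
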